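# A short proof that K(GPrj R) ≃ K(GInj R) over a ring with a dualizing complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative noetherian ring with a dualizing complex. Asadollahi, Hafezi and Salarian stated that the homotopy categories of Gorenstein projective and of Gorenstein injective $R$-modules are triangle equivalent. We deduce this from the Iyengar–Krause equivalence using one short exact sequence and the comparison theorem for resolutions. We also show that the equivalence extends that of Iyengar and Krause, which they left open. The same exact sequence gives a short proof of their compact generation theorem, whose generating set needs to be corrected.

## 1. Introduction

### Known results

Let $R$ be a commutative noetherian ring with a dualizing complex $D$, taken to be a bounded complex of injective modules.

**Theorem IK** (Iyengar–Krause [IK, Theorem 4.2 and Proposition 5.9]; see also [OPS, Lemma 2.14]). *The functor $D\otimes_R-\colon \mathbf K(\operatorname{Prj}R)\to\mathbf K(\operatorname{Inj}R)$ is a triangle equivalence. It restricts to an equivalence between the subcategories of totally acyclic complexes.*

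Chen [C, Theorem B and Proposition 6.2] proved that $\mathbf K(\operatorname{GPrj}R)\simeq\mathbf K(\operatorname{GInj}R)$ for left-Gorenstein rings. He also showed that this extends Theorem IK for commutative Gorenstein rings. Wang and Estrada [WE] extended Chen's equivalence to rings of finite Gorenstein weak global dimension. Hu, Ren, Yang and You [HRYY] extended it to certain virtually Gorenstein rings.

For a general ring with a dualizing complex, the equivalence is due to Asadollahi, Hafezi and Salarian [AHS, Theorem 5.3.9], and I know of no other proof. They derive it from their theorem on compact generation of the homotopy category $\mathbf K(\operatorname{Prj}\mathbf C(R))$ of projective complexes [AHS, Theorem 3.5]. All references to [AHS] concern the 2012 arXiv text.

### Results

**Theorem A.** *Let $R$ be a commutative noetherian ring with a dualizing complex $D$. There is a triangle equivalence*
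$$\Psi\colon\mathbf K(\operatorname{GPrj}R)\longrightarrow\mathbf K(\operatorname{GInj}R)$$
*that restricts to an equivalence $\mathbf K(\operatorname{Prj}R)\to\mathbf K(\operatorname{Inj}R)$. This restriction is naturally isomorphic to $D\otimes_R-$.*

**Theorem B.** *For any ring $R$, the category $\mathbf K(\operatorname{Prj}\mathbf C(R))$ is well generated. If $\mathcal S$ is a set of compact generators of $\mathbf K(\operatorname{Prj}R)$, then the objects $L_nP$ defined in Section 6, for $P\in\mathcal S$ and $n\in\mathbb Z$, form a set of compact generators of $\mathbf K(\operatorname{Prj}\mathbf C(R))$.*

### What is new

1. **A simpler proof.** The argument in [AHS] has the following steps:
   - prove compact generation for two categories of bicomplexes;
   - use Brown representability to construct an adjoint on the homotopy category of flat complexes;
   - compute that adjoint and test the unit on generators;
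   - descend to Gorenstein modules, using the characterization of Gorenstein projective complexes, their stable category, and several lemmas on two auxiliary notions of null-homotopy.

   Here Lemma 1 and the five lemma replace the first three steps, and Lemma 3 replaces the last. Theorem A does not depend on Theorem B. Its only input beyond textbook homological algebra is Theorem IK, both parts of which are also used in [AHS].

2. **The last sentence of Theorem A.** This answers the question raised at the start of [AHS, §5.3].

3. **A correction.** The set given in [AHS, Theorem 3.5] fails to generate for every nonzero ring (Section 6). That clause therefore cannot be proved as stated, and Theorem B replaces it. The proof of [AHS, Theorem 5.2.2], on which their equivalence rests, uses that set. Proposition 2 closes the resulting gap.

The recipe for $\Psi$ and the use of vertical cones come from [AHS]. The normal form (1) below is the familiar description of complexes of projective graded modules over the dual numbers. Parts (a) and (b) of Lemma 3 are known facts about complete resolutions (compare [YL]), and we include their proofs.

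### Conventions

Complexes are graded cohomologically. The complex $\operatorname{Hom}(X,Y)$ has differential $f\mapsto df-(-1)^{|f|}fd$.

The pair $(\mathcal A,\mathcal G)$ denotes either $(\operatorname{Prj}R,\operatorname{GPrj}R)$ or $(\operatorname{Inj}R,\operatorname{GInj}R)$. An acyclic complex over $\mathcal A$ is *totally acyclic* if it remains acyclic under $\operatorname{Hom}(A,-)$ and $\operatorname{Hom}(-,A)$ for all $A\in\mathcal A$. The class $\mathcal G$ consists of the cycle modules of such complexes. The following facts are immediate from the definition.

- $\mathcal G$ contains $\mathcal A$ and is closed under finite direct sums.
- $\operatorname{Ext}^1(A,G)=0=\operatorname{Ext}^1(G,A)$ for $A\in\mathcal A$ and $G\in\mathcal G$.
- Every $G\in\mathcal G$ embeds in a module in $\mathcal A$ with cokernel in $\mathcal G$, and is a quotient of a module in $\mathcal A$ with kernel in $\mathcal G$.

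When $R$ and $D$ are as in Theorem A, put $F=D\otimes_R-$. It acts on homogeneous maps by $F(f)(\delta\otimes x)=(-1)^{|f||\delta|}\delta\otimes f(x)$, compatibly with composition and differentials. For complexes $P,Q$ of projective modules, Theorem IK gives:

- **(F1)** $\operatorname{Hom}(P,Q)\to\operatorname{Hom}(FP,FQ)$ is a quasi-isomorphism.
- **(F2)** Every complex of injective modules is homotopy equivalent to some $FP$.
- **(F3)** $P$ is totally acyclic if and only if $FP$ is.

Statements below that do not involve $F$ or $\Psi$ hold over any ring.

## 2. Bicomplexes with contractible columns

A bicomplex $T$ has commuting differentials $d\colon T^{i,j}\to T^{i+1,j}$ and $v\colon T^{i,j}\to T^{i,j+1}$. We write $T^j=T^{\bullet,j}$ for its rows and $T_i=T^{i,\bullet}$ for its columns.

Let $\mathbf B(\mathcal A)$ be the category of bicomplexes over $\mathcal A$ with contractible columns. For $T,U\in\mathbf B(\mathcal A)$, let
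$$\mathcal H(T,U)\subseteq\prod_j\operatorname{Hom}(T^j,U^j)$$
be the subcomplex of families that commute with $v$. Let $\mathbf{KB}(\mathcal A)$ be the category with the same objects as $\mathbf B(\mathcal A)$ and with morphism groups $H^0\mathcal H(T,U)$.

The projective objects of $\mathbf C(R)$ are the contractible complexes of projective modules, and similarly for injectives. Thus $\mathbf{KB}(\operatorname{Prj}R)=\mathbf K(\operatorname{Prj}\mathbf C(R))$ and $\mathbf{KB}(\operatorname{Inj}R)=\mathbf K(\operatorname{Inj}\mathbf C(R))$.

Put $Z^jT=\operatorname{Ker}(v\colon T^j\to T^{j+1})$. The sequences of complexes
$$0\to Z^jT\to T^j\xrightarrow{v}Z^{j+1}T\to0$$
are degreewise split exact, so each $Z^jT$ is a complex over $\mathcal A$. Choosing splittings, we get
$$T^j=Z^jT\oplus Z^{j+1}T,\qquad v(x,y)=(y,0),\qquad d(x,y)=(dx+a_jy,\ dy),\tag{1}$$
where $a_j\in\operatorname{Hom}(Z^{j+1}T,Z^jT)$ is a cocycle of degree $1$. Conversely, any complexes $Z^j$ over $\mathcal A$ and any such cocycles $a_j$ define an object of $\mathbf B(\mathcal A)$ by (1). No relation between different $a_j$ is required.

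**Lemma 1.** *For $T,U\in\mathbf B(\mathcal A)$ there is a natural exact sequence of complexes*
$$0\to\prod_j\operatorname{Hom}(Z^{j+1}T,Z^jU)\to\mathcal H(T,U)\to\prod_j\operatorname{Hom}(Z^jT,Z^jU)\to0.\tag{2}$$
*The first map sends $(h_j)$ to $(h_jv)$, and the second is restriction.*

*Proof.* Both maps are natural chain maps. In the coordinates (1), a family of homogeneous maps $T^j\to U^j$ commutes with $v$ exactly when it has the form
$$(x,y)\longmapsto(g_jx+h_jy,\ g_{j+1}y),$$
with $g_j$ and $h_j$ arbitrary. This proves exactness. ∎

Apply $F$ to bicomplexes row by row. If $T$ is given by the data $(Z^j,a_j)$ in (1), then $FT$ is given by $(FZ^j,Fa_j)$. So $F$ maps $\mathbf B(\operatorname{Prj}R)$ to $\mathbf B(\operatorname{Inj}R)$. A subscript "tac" will denote the full subcategory of bicomplexes with totally acyclic rows.

**Proposition 2.** *The functor $F\colon\mathbf{KB}(\operatorname{Prj}R)\to\mathbf{KB}(\operatorname{Inj}R)$ is an equivalence. It restricts to an equivalence $\mathbf{KB}_{\rm tac}(\operatorname{Prj}R)\to\mathbf{KB}_{\rm tac}(\operatorname{Inj}R)$.*

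*Proof.* The functor $F$ maps the sequence (2) for $(T,U)$ to the sequence (2) for $(FT,FU)$. By (F1) it is a quasi-isomorphism on the outer terms, hence also on the middle term. So $F$ is fully faithful.

Let $U\in\mathbf B(\operatorname{Inj}R)$ be given by data $(Z^jU,b_j)$. By (F2), choose homotopy equivalences $u_j\colon FP^j\to Z^jU$. By (F1), the map
$$\operatorname{Hom}(P^{j+1},P^j)\to\operatorname{Hom}(FP^{j+1},Z^jU),\qquad a\mapsto u_jF(a),$$
is a quasi-isomorphism. So there are cocycles $a_j$ of degree $1$ and maps $h_j$ of degree $0$ with
$$u_jF(a_j)-b_ju_{j+1}=dh_j-h_jd.$$
Let $T$ be given by $(P^j,a_j)$. The displayed equation says that
$$u(x,y)=(u_jx+h_jy,\ u_{j+1}y)$$
is a morphism of bicomplexes $FT\to U$. Each $Z^ju=u_j$ is a homotopy equivalence, so by (2) the map $\mathcal H(W,u)$ is a quasi-isomorphism for every $W\in\mathbf B(\operatorname{Inj}R)$. By Yoneda's lemma, $u$ is an isomorphism in $\mathbf{KB}(\operatorname{Inj}R)$.

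The last assertion follows from (F3), since isomorphic objects of $\mathbf{KB}(\mathcal A)$ have homotopy equivalent rows. ∎

## 3. Complexes of Gorenstein modules

For $T\in\mathbf B_{\rm tac}(\mathcal A)$ put
$$cT=\operatorname{Coker}(T_{-1}\to T_0)\cong\operatorname{Ker}(T_1\to T_2).$$
This is a complex over $\mathcal G$, with differential induced by $v$.

Regard a bicomplex as a complex whose terms are its rows. The usual shift and mapping cone then give the *vertical shift* $T[1]$ and the *vertical cone* $V(f)$ of a morphism $f\colon T\to U$. The rows of $V(f)$ are $U^j\oplus T^{j+1}$, and its columns are the cones of the maps $T_i\to U_i$. Hence $\mathbf B_{\rm tac}(\mathcal A)$ is closed under both constructions.

Both $c$ and $F$ are additive functors applied to rows, so **they commute with vertical shifts and vertical cones**. Let $\iota_T\colon T\to V(1_T)$ be the canonical inclusion.

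**Lemma 3.**

*(a) Every complex $X$ over $\mathcal G$ is isomorphic to $cT$ for some $T\in\mathbf B_{\rm tac}(\mathcal A)$.*

*(b) For $T,U\in\mathbf B_{\rm tac}(\mathcal A)$, every chain map $cT\to cU$ equals $c(f)$ for some $f\colon T\to U$. The class of $f$ in $\mathbf{KB}(\mathcal A)$ is unique.*

*(c) The map $c(f)$ is null-homotopic if and only if $f$ factors through $\iota_T$ in $\mathbf{KB}(\mathcal A)$.*

*Proof.* (a) Write $\partial$ for the differential of $X$. Choose exact sequences
$$0\to X^j\xrightarrow{e}A^j\to G^j\to0$$
with $A^j\in\mathcal A$ and $G^j\in\mathcal G$. Then $x\mapsto(ex,e\partial x)$ embeds $X$ in the contractible complex with terms $A^j\oplus A^{j+1}$ and differential $(a,b)\mapsto(b,0)$. In degree $j$, the cokernel has submodule $A^{j+1}$ with quotient $G^j$. This extension splits, so the cokernel is again a complex over $\mathcal G$.

Dually, $X$ is a quotient of a contractible complex over $\mathcal A$, with kernel a complex over $\mathcal G$. Iterate in both directions and splice. The rows of the resulting bicomplex are acyclic with cycles in $\mathcal G$. They are totally acyclic by the vanishing of $\operatorname{Ext}^1$ between $\mathcal A$ and $\mathcal G$.

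(b) A contractible complex $E$ over $\mathcal A$ is both the sum and the product of complexes $A^j\xrightarrow{1}A^j$ in degrees $j,j+1$. So for any complex $Y$ we have natural isomorphisms
$$\operatorname{Hom}_{\mathbf C(R)}(E,Y)\cong\prod_j\operatorname{Hom}_R(A^j,Y^j),\qquad \operatorname{Hom}_{\mathbf C(R)}(Y,E)\cong\prod_j\operatorname{Hom}_R(Y^{j+1},A^j).$$
Hence the complexes of columns $T_\bullet$ and $U_\bullet$ remain exact under $\operatorname{Hom}_{\mathbf C(R)}(E,-)$ and $\operatorname{Hom}_{\mathbf C(R)}(-,E)$. Every column is such an $E$, so the usual comparison argument applies, as follows.

Given $cT\to cU$, the composite $T_0\to cT\to cU\to U_1$ is killed by $d$ on both sides. It can therefore be written both as $df_0$ and as $f_1d$. Now solve $df_i=f_{i+1}d$ successively for $f_{-1},f_{-2},\dots$ and for $f_2,f_3,\dots$.

If $c(f)=0$, then $df_0=0=f_1d$. Put $s_1=0$, and solve $f_i=ds_i+s_{i+1}d$ successively for chain maps $s_0,s_{-1},\dots$ and $s_2,s_3,\dots$, where $s_i\colon T_i\to U_{i-1}$. Thus $f=0$ in $\mathbf{KB}(\mathcal A)$.

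(c) If $f=ds+sd$ in $\mathcal H(T,U)$, then $c(f)$ is the composite $cT\to T_1\xrightarrow{s_1}U_0\to cU$. This is null-homotopic because $T_1$ is contractible. So $c$ induces a functor $\mathbf{KB}_{\rm tac}(\mathcal A)\to\mathbf K(\mathcal G)$. It kills $\iota_T$, because $c(\iota_T)$ is the inclusion $cT\to\operatorname{Cone}(1_{cT})$.

Conversely, suppose that $c(f)$ is null-homotopic. Then it factors through that inclusion as a chain map. By (b) we may write $c(f)=c(g)c(\iota_T)$. Uniqueness in (b) gives $f=g\iota_T$ in $\mathbf{KB}(\mathcal A)$. ∎

## 4. Proof of Theorem A: the equivalence

By Lemma 3, for $T,U\in\mathbf B_{\rm tac}(\mathcal A)$ the functor $c$ induces an isomorphism
$$\operatorname{Hom}_{\mathbf{KB}(\mathcal A)}(T,U)\big/\{\text{maps factoring through }\iota_T\}\ \cong\ \operatorname{Hom}_{\mathbf K(\mathcal G)}(cT,cU).$$
The equivalence $F$ of Proposition 2 sends $\iota_T$ to $\iota_{FT}$. Therefore $c(f)\mapsto c(Ff)$ is a well-defined isomorphism
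$$\operatorname{Hom}_{\mathbf K(\operatorname{GPrj}R)}(cT,cU)\ \cong\ \operatorname{Hom}_{\mathbf K(\operatorname{GInj}R)}(cFT,cFU),\tag{3}$$
and it respects composition.

For each complex $X$ of Gorenstein projective modules, choose $T_X$ and an isomorphism $cT_X\cong X$. Put $\Psi X=cFT_X$. By (3), this defines a fully faithful functor $\Psi$ with a natural isomorphism $\Psi c\cong cF$. It is essentially surjective by Lemma 3(a) for $\operatorname{GInj}R$ and Proposition 2.

The isomorphisms
$$\Psi\big((cT)[1]\big)\cong cF(T[1])=(cFT)[1]\cong(\Psi cT)[1]$$
are natural in $T$. Since $c$ is full and essentially surjective, they define a natural isomorphism $\Psi\circ[1]\cong[1]\circ\Psi$.

By Lemma 3(a) and (b), every distinguished triangle in $\mathbf K(\operatorname{GPrj}R)$ is isomorphic to the image under $c$ of a sequence
$$T\xrightarrow{f}U\to V(f)\to T[1].$$
The functor $cF$ takes this sequence to the mapping cone triangle of $cF(f)$. Hence $\Psi$ is a triangle equivalence.

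## 5. Proof of Theorem A: the restriction

Let $(X,\partial)$ be a complex of projective modules. Define a bicomplex $J=J(X)$, functorially in $X$, by
$$J^{i,j}=X^{i+j}\oplus X^{i+j-1},\qquad d(x,y)=(0,x),\qquad v(x,y)=(\partial x,\ \partial y-(-1)^jx).$$
The map $(x,y)\mapsto(y,0)$ contracts its rows, and $(x,y)\mapsto((-1)^jy,0)$ contracts its columns. So $J\in\mathbf B_{\rm tac}(\operatorname{Prj}R)$. Also $cJ=X$, so we may take $T_X=J(X)$.

Write $\partial$ also for the differential of $D$. The module $(cFJ)^j$ is the quotient of $\bigoplus_pD^p\otimes J^{-p,j}$ by the elements
$$\partial\delta\otimes(x,y)+(-1)^p\delta\otimes(0,x),\qquad\delta\in D^p,\quad(x,y)\in J^{-p-1,j}.$$
Consequently the formulas
$$\delta\otimes(x,y)\mapsto x\otimes\delta-(-1)^{|\delta|}y\otimes\partial\delta,\qquad x\otimes\delta\mapsto\delta\otimes(x,0)$$
define mutually inverse maps between $(cFJ)^j$ and $(X\otimes_RD)^j$. Under these maps, $v$ becomes
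$$x\otimes\delta\longmapsto\partial x\otimes\delta+(-1)^{j+|\delta|}x\otimes\partial\delta.$$
Since $|x|=j-|\delta|$, this is the differential of $X\otimes_RD$. Thus
$$\Psi X\cong X\otimes_RD\cong D\otimes_RX$$
as complexes, naturally in $X$. By Theorem IK, $\Psi$ restricts to an equivalence $\mathbf K(\operatorname{Prj}R)\to\mathbf K(\operatorname{Inj}R)$. This completes the proof of Theorem A. ∎

## 6. Compact generation

Now let $R$ be any ring, and write $\mathbf K=\mathbf K(\operatorname{Prj}R)$ and $\mathbf{KB}=\mathbf{KB}(\operatorname{Prj}R)$.

For a complex $P$ of projective modules and $n\in\mathbb Z$, define $L_nP$ by (1) from the complexes
$$Z^j=\Sigma^{j-n}P\quad(j\le n),\qquad Z^j=0\quad(j>n).$$
For $j<n$, take $a_j\colon Z^{j+1}=\Sigma Z^j\to Z^j$ to be the invertible cocycle of degree $1$ that is the identity on underlying modules.

*Proof of Theorem B.* Let $U\in\mathbf{KB}$ be given by data $(Z^jU,b_j)$. For $T=L_nP$, the connecting homomorphism of (2) is
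$$\prod_{j\le n}H^m\operatorname{Hom}(Z^j,Z^jU)\longrightarrow\prod_{j<n}H^{m+1}\operatorname{Hom}(Z^{j+1},Z^jU),$$
$$(g_j)\longmapsto\big(b_jg_{j+1}-(-1)^mg_ja_j\big).$$
Each $a_j$ with $j<n$ is invertible. So, given the class $g_n$ and an element of the target, we can solve uniquely for the classes $g_{n-1},g_{n-2},\dots$. The connecting homomorphism is therefore surjective for all $m$, and its kernel projects isomorphically onto the factor $j=n$. This gives an isomorphism, natural in $U$,
$$\operatorname{Hom}_{\mathbf{KB}}(L_nP,U)\cong\operatorname{Hom}_{\mathbf K}(P,Z^nU).\tag{4}$$

The functors $Z^n$ commute with suspension and coproducts. They also jointly detect zero objects: if every $Z^nU$ is contractible, then $\mathcal H(U,U)$ is acyclic by (2), so $U=0$ in $\mathbf{KB}$. It follows from (4) that $L_nP$ is compact when $P$ is, and that $\{L_nP: P\in\mathcal S,\ n\in\mathbb Z\}$ generates $\mathbf{KB}$ when $\mathcal S$ generates $\mathbf K$.

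It remains to prove well generation. By [K, Theorem A], a triangulated category with coproducts is well generated if and only if it has a set $\mathcal S$ of objects with the following properties.

1. The functors $\operatorname{Hom}(S,-)$, for $S\in\mathcal S$, jointly detect zero objects.
2. The class of maps that all these functors send to surjections is closed under coproducts.
3. For some cardinal $\alpha$, every map from an object of $\mathcal S$ to a coproduct factors through a subcoproduct with fewer than $\alpha$ terms.

The category $\mathbf K$ is well generated for every ring [N, Theorem 5.9], so it has such a set $\mathcal S$. Each of the three properties passes to $\{L_nS\}$ by (4), because the $Z^n$ preserve coproducts and jointly detect zero objects. ∎

In particular, $\mathbf{KB}$ is compactly generated when $R$ is right coherent, since $\mathbf K$ is then compactly generated [N, Proposition 7.14].

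**Why the generators must be changed.** The generators proposed in [AHS, Theorem 3.5] are the objects $k^j_\lambda(P)$ for $P\in\mathcal S$ and $j\in\mathbb Z$, where $k^j_\lambda$ is left adjoint to the row functor $U\mapsto U^j$.

Let $R\ne0$, and let $U=J(R)$ be the bicomplex of Section 5 for the module $R$ placed in degree $0$. Its rows are contractible, so
$$\operatorname{Hom}_{\mathbf{KB}}(k^j_\lambda(P),U)\cong\operatorname{Hom}_{\mathbf K}(P,U^j)=0$$
for all $j$ and all $P\in\mathbf K$. But $Z^jU$ is the module $R$ concentrated in degree $1-j$, which is not contractible. Hence $U\neq0$ in $\mathbf{KB}$, and the objects $k^j_\lambda(P)$ do not generate.
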